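# Fenchel–Nielsen twists commute because disjoint curves commute

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chekhov proved that the Goldman bracket, and Fock's bracket on shear coordinates, induce the Fenchel–Nielsen bracket. The main point is that the twist coordinates commute. We show that this follows from the chain rule and one property of the bracket: the lengths of disjoint simple closed curves commute. The argument works at a single point of Teichmüller space and has no case distinctions. It uses neither the Jacobi identity nor any invariance of the bracket.

## 1. Introduction

Let $\Sigma$ be a connected oriented surface of finite type and negative Euler characteristic, closed or with holes. The perimeters of the holes are Casimirs of the Goldman and Fock brackets. We fix them, allowing the value $0$, and write $\mathcal T$ for the resulting Teichmüller space.

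A *curve* is an essential, non-peripheral simple closed curve up to isotopy. It has length $\ell_\gamma$ and trace $G_\gamma=2\cosh(\ell_\gamma/2)$. A *bracket* is any operation $\{F,H\}=\Pi(dF,dH)$, where $\Pi$ is a bivector field.

Fix a pants decomposition $\alpha_1,\dots,\alpha_N$, with lengths $\ell_k$. The *seams* of a pair of pants are the common perpendiculars of its boundary components. The Fenchel–Nielsen twist $\tau_k$ is the signed distance along $\alpha_k$ between feet of seams on its two sides, with left twists positive. Different choices change $\tau_k$ by multiples of $\ell_k/2$, and any choice is allowed.

**Theorem A** (Chekhov [3], including Theorems 3.5 and 4.3 there). *The Goldman bracket satisfies*
$$\{\ell_i,\ell_j\}=\{\tau_i,\tau_j\}=0,\qquad \{\tau_i,\ell_j\}=2\delta_{ij}.\tag{1}$$
*So does the Fock bracket of any ideal triangulation of a surface with holes, with or without bordered cusps. The canonical twists $\widehat\tau_k$, defined in [3] by trace formulas, equal $\tau_k$ or $\tau_k/2$. In particular, they commute.*

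The overall sign in (1) is a matter of orientation conventions.

**Known proofs.** Chekhov starts from the trace formulas of Nekrasov, Rosly and Shatashvili [9]. He computes their brackets by skein relations, separately on a five-holed sphere and on a two-holed torus. He omits the proof for bordered cusps.

For the Weil–Petersson form, (1) is Wolpert's formula, up to normalization. The simplest proof I know in the literature is Wolpert's [12]. It needs three properties of the form:

1. Twist flows are the Hamiltonian flows of lengths.
2. The form is closed, so these flows preserve it.
3. Orientation-reversing mapping classes change its sign.

Kawazumi [6] instead computes a cup product of explicit cocycles. Ablondi [1] avoids property 2 by constructing an involution on twisted de Rham cohomology. To reach shear coordinates, each of these proofs also needs a theorem identifying Fock's bracket with the Goldman or Weil–Petersson bracket [2, 13].

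**What is new.** We replace the central step by the following statement, which to my knowledge is new.

**Theorem B.** *Let $X\in\mathcal T$. Suppose that a bracket satisfies $\{G_\beta,G_\gamma\}=0$ at $X$ for all disjoint curves $\beta,\gamma$. Then, at $X$,*
$$\{\ell_i,\ell_j\}=\{\ell_i,\tau_j\}=\{\tau_i,\tau_j\}=0\qquad(i\ne j).$$

The proof (§2) uses none of properties 1–3. The idea of using a reflection is Wolpert's, but we apply it only to curves, and never need to know its effect on the bracket.

The Goldman bracket is a sum over intersection points, so for it the hypothesis says that an empty sum is zero. Thus §2 alone proves that twists commute for the Goldman bracket.

In §3 we find the constant $2$, and treat the Fock bracket by differentiating one cross-ratio. The equality of the two brackets is a consequence, not an input. Section 4 translates the result into Chekhov's trace formulas, and §5 deduces the bordered case by doubling.

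## 2. Proof of Theorem B

We use two classical facts about $G_\gamma$ as a function of $(\ell,\tau)$.

**(a)** *$G_\gamma$ is a Laurent polynomial in the $e^{\tau_k/2}$, with coefficients smooth in $\ell$. For each fixed $\ell$, it depends on $\tau_k$ if and only if $\gamma$ crosses $\alpha_k$.*

This is clear if $\gamma$ is a pants curve. Otherwise, let
$$D(s)=\begin{pmatrix}e^{s/2}&0\\0&e^{-s/2}\end{pmatrix},\qquad E(h)=\begin{pmatrix}\cosh\frac h2&\sinh\frac h2\\ \sinh\frac h2&\cosh\frac h2\end{pmatrix}$$
be the translations along the imaginary axis and along the unit circle. A lift of $\gamma$ crosses a periodic sequence of lifts of pants curves. Join consecutive ones by their common perpendiculars. Following the resulting staircase for one period gives
$$G_\gamma=\operatorname{tr}\prod_{m=1}^r D(s_m)E(h_m).\tag{2}$$
Here $h_m>0$ is the length of a perpendicular, and $s_m$ is the signed step along a lift of some $\alpha_{k(m)}$. Each perpendicular lies in one pair of pants, so $h_m$ and $s_m-\tau_{k(m)}$ depend only on $\ell$. All terms in the expansion of (2) are positive, so the monomial $\prod_m e^{\tau_{k(m)}/2}$ occurs. This proves (a).

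**(b)** *For $\varepsilon=\pm1$ and $n\in\mathbb Z^N$, put $t_k=\varepsilon\tau_k+n_k\ell_k$. There is a homeomorphism $f$ of $\Sigma$ such that $G_{f\gamma}(\ell,\tau)=G_\gamma(\ell,t)$ for all $\gamma$.*

Indeed, the Dehn twist about $\alpha_k$ shifts $\tau_k$ by $\ell_k$. Reflecting every pair of pants in its seams turns left twists into right twists, and so sends $\tau$ to $-\tau$.

Call a curve *dual* to $\alpha_i$ if it crosses $\alpha_i$ and no other pants curve. Dual curves exist, and replacing $\alpha_i$ by one gives another pants decomposition.

**Proof of Theorem B.** All brackets are evaluated at $X$. The pants curves are disjoint, so the $\ell_k$ commute.

Let $i\ne j$. For a curve $\eta$ dual to $\alpha_j$,
$$0=\{\ell_i,G_\eta\}=\frac{\partial G_\eta}{\partial\tau_j}\,\{\ell_i,\tau_j\}.$$
By (a), the derivative vanishes for only finitely many values of $\tau_j$. By (b), applying Dehn twists to $\eta$ makes it nonzero at $X$. Hence $\{\ell_i,\tau_j\}=0$ whenever $i\neq j$.

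Now put $c=\{\tau_i,\tau_j\}$ and $\kappa_k=\{\tau_k,\ell_k\}$. By what we have just shown, the functions $t_k$ in (b) satisfy
$$\{t_i,t_j\}=c,\qquad \{t_k,\ell_m\}=\varepsilon\kappa_k\delta_{km}.$$
Choose $\beta$ dual to $\alpha_i$. Replace $\alpha_i$ by $\beta$, and choose $\gamma$ dual to $\alpha_j$ in the new decomposition. Then $\beta$ and $\gamma$ are disjoint. Among the twist variables, $F=G_\beta(\ell,t)$ involves only $t_i$, while $H=G_\gamma(\ell,t)$ involves $t_j$ and possibly $t_i$.

The curves $f\beta$ and $f\gamma$ are also disjoint, so the chain rule gives
$$0=\{G_{f\beta},G_{f\gamma}\}=c\,F_{t_i}H_{t_j}+\varepsilon\sum_k\kappa_k\bigl(F_{t_k}H_{\ell_k}-F_{\ell_k}H_{t_k}\bigr).\tag{3}$$
The derivatives are evaluated at $\ell=\ell(X)$ and $t_k=\varepsilon\tau_k(X)+n_k\ell_k(X)$.

For each fixed $\varepsilon$, the right side of (3) is a Laurent polynomial in the $e^{t_k/2}$ whose coefficients do not depend on $n$. Letting $n$ vary, we see that it vanishes on a product of infinite sets. It therefore vanishes identically in $t$.

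Adding the identities for $\varepsilon=1$ and $\varepsilon=-1$ gives $c\,F_{t_i}H_{t_j}\equiv0$. By (a), both $F_{t_i}$ and $H_{t_j}$ are nonzero Laurent polynomials. So $c=0$. ∎

## 3. The Goldman and Fock brackets

Let $\partial_\beta$ be the vector field of the left twist along a curve $\beta$. We check that both brackets satisfy
$$\{G_\gamma,\ell_\beta\}=2\,\partial_\beta G_\gamma\qquad\text{for all curves }\beta,\gamma.\tag{4}$$
This implies (1). For disjoint curves the right side vanishes, so Theorem B applies. Then take $\beta=\alpha_k$, and take $\gamma$ dual to $\alpha_k$ with $\partial G_\gamma/\partial\tau_k\ne0$ at the given point. Equation (4) becomes $\{\tau_k,\ell_k\}=2$.

**Sliding along a geodesic.** For crossing geodesics $g,g'$ in the upper half-plane, let $\cos(g,g')$ be the cosine of the counterclockwise angle from $g'$ to $g$. Set it to $0$ if they do not cross. It is antisymmetric. If $g$ is the imaginary axis and $g'$ has ends $y<0<x$, it equals $(x+y)/(x-y)$. For geodesics $a,b$ on the surface, let $C(a,b)$ be the sum of these cosines over their crossings.

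Let $M$ be the holonomy of $\gamma$, with positive trace and axis $g'$ running from $y$ to $x$. With $\nu=e^{\ell_\gamma/2}$,
$$M_{11}=\frac{\nu x-\nu^{-1}y}{x-y}>0,\qquad M_{22}=\frac{\nu^{-1}x-\nu y}{x-y}>0.$$
Sliding the right side of $g$ upward by $s$ replaces $M$ by $D(s)M$. So this crossing contributes
$$\tfrac12(M_{11}-M_{22})=\sinh(\ell_\gamma/2)\cos(g,g')\tag{5}$$
to the derivative of $G_\gamma$. The contributions of different crossings add, by the Leibniz rule. Hence sliding to the left along $a$ changes $\ell_\gamma$ at the rate $C(a,\gamma)$. This is the Kerckhoff–Wolpert cosine formula [8, 11].

**The Goldman bracket** [5] is given by
$$\{G_\gamma,G_\beta\}=\tfrac12\sum_{P\in\gamma\cap\beta}\bigl(G_{\gamma\circ_P\beta}-G_{\gamma\circ_P\beta^{-1}}\bigr),$$
where at each $P$ the curves are oriented so that $(\dot\gamma,\dot\beta)$ is a positive frame. Lift $\beta$ through $P$ to the imaginary axis. The term at $P$ is then
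$$\tfrac12\operatorname{tr}\bigl((D(\ell_\beta)-D(-\ell_\beta))M\bigr)=\sinh(\ell_\beta/2)\,(M_{11}-M_{22}).$$
Since $dG_\beta=\sinh(\ell_\beta/2)\,d\ell_\beta$, comparison with (5) gives (4). This computation is Goldman's.

**The Fock bracket** [4]. Fix an ideal triangulation. A lift of an edge $e$ is the diagonal $x_1x_3$ of an ideal quadrilateral with vertices $x_1,x_2,x_3,x_4$ in counterclockwise order. Let $e_r$ be the edge covered by $x_rx_{r+1}$, with indices mod $4$. The $e_r$ need not be distinct. The shear coordinates and the bracket are
$$Z_e=\sum_{r=1}^4(-1)^{r-1}\log|x_r-x_{r+1}|,\qquad \{Z_e,\,\cdot\,\}=\sum_{r=1}^4(-1)^r\frac{\partial}{\partial Z_{e_r}}.$$
The sums of shears around the holes are the signed perimeters, and fixing them gives $\mathcal T$. Increasing $Z_e$ slides to the left along $e$, so $\partial\ell_\beta/\partial Z_e=C(e,\beta)$.

We compute $\partial_\beta Z_e$ (compare the variation of cross-ratios in [11]). Each vertex is fixed by a peripheral element, so under the twist it moves with one component of the complement of the lifts of $\beta$. Only the finitely many lifts meeting the quadrilateral affect $Z_e$, and their contributions add.

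Normalize one such lift $g$ to be the imaginary axis. Sliding along $g$ moves real points with velocity $\dot x=|x|/2$, up to a global dilation. Checking the possible signs of $x$ and $y$, we find
$$\frac{d}{ds}\log|x-y|=\frac{|x|-|y|}{2(x-y)}=\frac12\cos(g,xy)+\frac{\operatorname{sgn}x+\operatorname{sgn}y}{4},$$
where $xy$ is the geodesic with ends $x$ and $y$. The sign terms cancel in the alternating sum defining $Z_e$. Summing over $g$ and using antisymmetry,
$$2\,\partial_\beta Z_e=\sum_r(-1)^{r-1}C(\beta,e_r)=\sum_r(-1)^r\frac{\partial\ell_\beta}{\partial Z_{e_r}}=\{Z_e,\ell_\beta\}.$$
The chain rule gives (4). This proves (1) for both brackets on surfaces without bordered cusps. ∎

## 4. Chekhov's trace formulas

We now check that the canonical twists of [3, 9] are the geometric ones. No brackets occur here. Formulas (7) and (9) are classical (compare [10]), and we derive them for completeness.

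Let $\alpha$ be a pants curve of length $\ell$, with holonomy $A=D(\ell)$. Put $\mu=e^{\ell/2}$ and $\Delta=\mu-\mu^{-1}$. We use the identity
$$2\cosh(z+\ell/2)-2\mu^{-1}\cosh z=\Delta e^z.\tag{6}$$
The curves $\beta,\beta'$ below are Chekhov's $B,A^{-1}B$.

**One-holed torus.** Let $G_0$ be the boundary trace, and let $\beta$ cross $\alpha$ once. As in (2), its holonomy is $M=D(t)E(h)$, where $t$ is a choice of twist along $\alpha$. From
$$-G_0=\operatorname{tr}(AMA^{-1}M^{-1})=2-\Delta^2\sinh^2(h/2)$$
we get
$$\Delta G_\beta=2\sqrt{G_\alpha^2-2+G_0}\,\cosh(t/2).\tag{7}$$
Let $\beta'$ be the curve corresponding to $t+\ell$. By (6),
$$e^{t/2}=\frac{G_{\beta'}-\mu^{-1}G_\beta}{\sqrt{G_\alpha^2-2+G_0}}.$$
The right side is Chekhov's definition of $e^{\widehat\tau}$. So $\widehat\tau=t/2$.

**Four-holed sphere.** Let holes $1,2$ lie to the left of $\alpha$ and holes $3,4$ to the right, with traces $G_1,\dots,G_4$. Put
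$$K_{ab}=G_\alpha G_aG_b+G_\alpha^2+G_a^2+G_b^2-4,$$
$$S=G_1G_4+G_2G_3,\qquad S'=G_1G_3+G_2G_4.$$
Choose lifts of the seams from holes $1$ and $4$ to $\alpha$, with feet $ie^u$ and $ie^v$. Then $t=v-u$ is a twist. Let $M,M'$ be the corresponding holonomies of these holes, with boundary orientation and positive trace. Then $MM'$ represents a curve $\beta$ enclosing holes $1$ and $4$ and crossing $\alpha$ twice. Every such curve arises in this way.

If $P,Q,(PQ)^{-1}$ are the boundary holonomies of a hyperbolic pair of pants and $P,Q$ have positive trace, then $\operatorname{tr}PQ<0$ ([7]; see also [6, §1]). Thus $\operatorname{tr}M=G_1$ and $\operatorname{tr}AM=-G_2$, which determine the diagonal of $M$. The other entries are determined by $\det M=1$ and the fact that the fixed points of $M$ are negative with product $e^{2u}$. Treating $M'$ in the same way, we obtain
$$\Delta M=\begin{pmatrix}-G_2-\mu^{-1}G_1&-\sqrt{K_{12}}\,e^{u}\\ \sqrt{K_{12}}\,e^{-u}&G_2+\mu G_1\end{pmatrix},\quad
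\Delta M'=\begin{pmatrix}G_3+\mu G_4&-\sqrt{K_{34}}\,e^{v}\\ \sqrt{K_{34}}\,e^{-v}&-G_3-\mu^{-1}G_4\end{pmatrix}.\tag{8}$$
Since $G_\beta=-\operatorname{tr}MM'$,
$$\Delta^2G_\beta=G_\alpha S'+2S+2\sqrt{K_{12}K_{34}}\,\cosh t.\tag{9}$$
The curve $\beta'$ corresponding to $t+\ell/2$ encloses holes $1$ and $3$. It satisfies (9) with $t+\ell/2$ in place of $t$ and with $S,S'$ exchanged. By (6),
$$e^t=\frac{\Delta(G_{\beta'}-\mu^{-1}G_\beta)-\mu^{-1}S'-S}{\sqrt{K_{12}K_{34}}}.\tag{10}$$
The right side is again Chekhov's $e^{\widehat\tau}$. So $\widehat\tau=t$.

## 5. Bordered cusps

Now let some boundary components carry bordered cusps. The closed geodesics cutting off these crowns count as pants curves. On the crown side, the twist is measured from the foot of the perpendicular dropped from a chosen cusp. All lengths and twists are independent of the horocycle decorations, so they are functions of the shears of the interior edges alone.

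**The brackets.** Double $\Sigma$ and its triangulation along the boundary arcs joining the cusps. The double $\Sigma^d$ has no bordered cusps. Each former cusp becomes a hole, to which we assign perimeter $0$.

Restricting a hyperbolic structure from $\Sigma^d$ to $\Sigma$ keeps the shears of the interior edges of $\Sigma$ and forgets the others. This map is onto, because hyperbolic structures can be doubled. It preserves the Fock bracket, because the triangles adjacent to an interior edge of $\Sigma$ lie in $\Sigma$.

In each doubled crown, a regular neighbourhood of the union of the crown geodesic, the chosen cusp and the perpendicular between them is a pair of pants. That perpendicular is one of its seams. Complete these pants and those of $\Sigma$ to a pants decomposition of $\Sigma^d$. The lengths and twists of $\Sigma$ then pull back to some of the Fenchel–Nielsen coordinates of $\Sigma^d$. So (1) for $\Sigma^d$ implies (1) for $\Sigma$.

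**The formulas.** Keep the notation of §4, with the crown to the right of $\alpha$ and its chosen cusp at $e^v$. Decorate the cusp by the vector $\xi=(e^v,1)^{\mathsf T}$. The arc from $\xi$ to $P\xi$ has lambda length $|\det(\xi,P\xi)|$. In particular, the arc around $\alpha$ has lambda length $\lambda_0=\Delta e^v$.

Suppose that a pair of pants lies to the left of $\alpha$. Let $\beta$ be the arc from $\xi$ to $M\xi$, which goes around hole $1$, and put $X_\beta=\lambda_\beta/\lambda_0$. By (8),
$$\Delta^2X_\beta=G_\alpha G_1+2G_2+2\sqrt{K_{12}}\,\cosh t.$$
This is (9) with $(G_\beta,S',S,K_{34})$ replaced by $(X_\beta,G_1,G_2,1)$. Hence (10) holds with the same replacements, and with $X_{\beta'}$ for $G_{\beta'}$. That is Chekhov's formula, so $\widehat\tau=t$. (The hole enclosed by $\beta$ carries the factor $\mu^{-1}$, as in the proof of [3, Proposition 4.1]. The statement there interchanges the two labels.)

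Suppose instead that a second crown lies to the left, with chosen cusp $(-e^u,1)^{\mathsf T}$ and $\lambda_{0'}=\Delta e^u$. The arc $\beta$ joining the two cusps has
$$X_\beta:=\frac{\lambda_\beta}{\sqrt{\lambda_0\lambda_{0'}}}=\frac{2\cosh(t/2)}{\Delta}.$$
With $\beta'$ corresponding to $t+\ell$, Chekhov's $e^{\widehat\tau}=X_{\beta'}-\mu^{-1}X_\beta$ equals $e^{t/2}$ by (6).

This completes the proof of Theorem A. ∎

## 6. A by-product

**Corollary.** *A bracket satisfying the hypothesis of Theorem B is, at $X$, a scalar multiple of the Goldman bracket.*

*Proof.* By Theorem B and (1), it suffices to show that the numbers $\kappa_k$ are all equal. Since $\Sigma$ is connected, we need only compare $\kappa_i$ and $\kappa_j$ when $\alpha_i$ and $\alpha_j$ bound a common pair of pants.

Subtract a multiple of the Goldman bracket to make $\kappa_i=0$. Then (3) reads $\kappa_jF_{\ell_j}H_{t_j}\equiv0$. Take $\beta$ as in §4. The coefficient of the hyperbolic cosine in (7) or (9) has positive derivative with respect to $\ell_j$, so $F_{\ell_j}\not\equiv0$. Hence $\kappa_j=0$. ∎
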